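# A Short Proof of the Size Bound for Small Depth Circuits Approximating Majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Amano's theorem that, for all constants $0<\epsilon<1/2$ and $d\ge 3$, Majority on $n$ variables is $\epsilon$-approximated by a depth $d$ circuit of the optimal size $\exp(O(n^{1/(2d-2)}))$. One lemma, a direct consequence of Bernoulli's inequality, handles every level of the circuit. The argument gives an explicit bound for every $n$, and it also covers the case $d=2$ of O'Donnell and Wimmer.

## 1 Introduction and Results

For constant $d$, the smallest depth $d$ circuit of unbounded fan-in AND and OR gates that computes the majority function has size $\exp(\Theta(n^{1/(d-1)}))$. The lower bound is due to Håstad [4], and the upper bound appears in recent work of Lecomte and Ramakrishnan [5].

Much smaller circuits exist if they may err on an $\epsilon$ fraction of the inputs. For this problem, O'Donnell and Wimmer [7] proved a lower bound of $\exp(\Omega(n^{1/(2d-2)}))$ and matched it for $d=2$. Amano [2] matched it for all $d\ge3$, using random formulas in the style of Valiant [12]. His construction was later strengthened in several ways. Rossman and Srinivasan [9] made the constant in the exponent independent of $d$, and explicit circuits for related promise and coin problems were given in [13,6,11].

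The analyses in [2,9,6] fix the fan-ins in advance. They then show that the acceptance probabilities of light and heavy inputs stay on opposite sides of a prescribed value, at a relative distance that grows from level to level. Since this distance is tiny at first, they need accurate upper and lower estimates of $(1-p)^w$, and must control the errors that accumulate.

In this paper, we prove Amano's theorem without these estimates. We compare the two probabilities only with each other, using the following fact: *if they are $p$ and $rp$, then a NOR gate of any fan-in turns them into some $q$ and at most $q^r$.* The value of $q$ then matters only up to a factor of two, so each fan-in can be chosen greedily. The bottom, middle and top levels all use the same lemma. There are no error terms to track, all fan-ins are integers, and $n$ need not be large.

The random formulas and the reduction in Section 3 follow [12,7,2]. Describing a random circuit by two bounds on its acceptance probabilities goes back to Ajtai and Ben-Or [1] and Boppana [3]. The idea that each level multiplies the relative gap by about $n^{1/(2d-2)}$ is Amano's, and the proof outline in [6] expresses it through the ratio of the two probabilities. Our contribution is the analysis in Section 4.

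Section 2 fixes notation, Section 3 sets up the random circuits, and Section 4 proves the upper bound. The matching lower bound is quoted in [2] from [7]. To keep the paper self-contained, the Appendix gives a known short proof of it.

## 2 Notations and Definitions

We write $|x|$ for the Hamming weight of $x\in\{0,1\}^n$. The function $\mathsf{Maj}_n$ takes the value 1 exactly when $|x|\ge n/2$. A circuit *$\epsilon$-approximates* $\mathsf{Maj}_n$ if the two differ on at most $\epsilon2^n$ inputs.

Circuits have AND and OR gates of unbounded fan-in, and literals as inputs. *Size* counts the gates, and *depth* is the largest number of gates on a path. A *monotone formula* is a tree-shaped circuit with no negated literals. A NOR gate outputs 1 exactly when all its inputs are 0.

We use three standard inequalities:

- $1+z\le e^z$ for real $z$;
- $1-rp\le(1-p)^r$ for $0\le p\le1$ and real $r\ge1$ (Bernoulli's inequality);
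- $\binom nj\le 2^n/\sqrt n$ for all $n\ge1$ and all $j$.

## 3 Random Circuits

Put $\gamma=\epsilon/3$ and $\delta_0=\gamma/\sqrt n$. The sets of light and heavy inputs are

$$L=\{x: |x|\le e^{-\delta_0}n/2\},\qquad H=\{x:|x|\ge n/2\}.$$

Let $\mathbf f_0$ be a uniformly random one of the variables $x_1,\dots,x_n$. For $k\ge1$, let $\mathbf f_k$ be the NOR of $w_k$ independent copies of $\mathbf f_{k-1}$, where the positive integers $w_k$ are chosen in Section 4. For each fixed input $x$,

$$\Pr[\mathbf f_k(x)=1]=\bigl(1-\Pr[\mathbf f_{k-1}(x)=1]\bigr)^{w_k}.\tag{1}$$

NOR gates are only a notational convenience. By De Morgan's laws, $\mathbf f_0,\neg\mathbf f_1,\mathbf f_2,\neg\mathbf f_3,\dots$ are monotone AND/OR formulas with the same fan-ins.

For even $k$, call $\mathbf f_k$ an *$(a,b)$-separator* if it accepts each $x\in L$ with probability at most $a$ and each $x\in H$ with probability at least $b$. For odd $k$, use the same definition with $L$ and $H$ exchanged. Since $\mathbf f_0$ accepts $x$ with probability $|x|/n$, it is an $(e^{-\delta_0}/2,\,1/2)$-separator.

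**Lemma 1.** *If $\mathbf f_d$ is a $(2\gamma,1-2\gamma)$-separator, then some monotone formula of depth $d$ and size at most $d\,w_2\cdots w_d$ $\epsilon$-approximates $\mathsf{Maj}_n$.*

**Proof** Take $\mathbf f_d$ if $d$ is even and $\neg\mathbf f_d$ if $d$ is odd. This random monotone formula has $d$ levels, each with at most $w_2\cdots w_d$ gates. On each input in $L\cup H$ it differs from $\mathsf{Maj}_n$ with probability at most $2\gamma$. Hence some outcome errs on at most $2\gamma2^n$ inputs in $L\cup H$.

If $x\notin L\cup H$, then $n-2|x|$ is a positive integer smaller than $n(1-e^{-\delta_0})\le\gamma\sqrt n$. Such inputs have at most $\gamma\sqrt n$ different weights, so there are at most $\gamma2^n$ of them. The total error is at most $3\gamma=\epsilon$. □

## 4 Bounds for Approximating Majority

**Theorem 2 (Amano [2]; O'Donnell and Wimmer [7] for $d=2$ and for optimality).** *Fix $0<\epsilon<1/2$ and $d\ge2$. Then $\mathsf{Maj}_n$ is $\epsilon$-approximated by a depth $d$ circuit, indeed a monotone formula, of size $2^{O(n^{1/(2d-2)})}$. Every depth $d$ circuit that $\epsilon$-approximates $\mathsf{Maj}_n$ has size $2^{\Omega(n^{1/(2d-2)})}$.*

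We analyze one level in Section 4.1, and apply the result $d$ times in Section 4.2.

### 4.1 Construction of One Level

**Lemma 3.** *Let $\mathbf f_{k-1}$ be a $(p,rp)$-separator, where $0<p<1$ and $1\le r\le 1/p$. For every $t>0$, there is a fan-in $w_k\le\lceil t/p\rceil$ that makes $\mathbf f_k$ a $(q^r,q)$-separator for some $q$ with*

$$(1-p)e^{-t}<q\le e^{-t}.$$

**Proof** Let $w_k$ be the least positive integer for which $q:=(1-p)^{w_k}$ is at most $e^{-t}$. Minimality gives $q>(1-p)e^{-t}$, and $1-p\le e^{-p}$ gives $w_k\le\lceil t/p\rceil$.

By Eq. (1), an input that $\mathbf f_{k-1}$ accepts with probability at most $p$ is accepted by $\mathbf f_k$ with probability at least $q$. An input that $\mathbf f_{k-1}$ accepts with probability at least $rp$ is accepted by $\mathbf f_k$ with probability at most

$$(1-rp)^{w_k}\le(1-p)^{rw_k}=q^r.\qquad\square$$

### 4.2 Construction for All Depths

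Each use of Lemma 3 with $t=m$ will multiply $\ln r$ by $m$. At depth three, for example, $m$ is of order $n^{1/4}$. The first two levels take $\ln r$ from order $n^{-1/2}$ to order $n^{-1/4}$ and then to a large constant, and the top gate turns this large ratio into a small error.

**Proof of Theorem 2** Put

$$m=\left(\frac{2\ln(1/\gamma)}{\gamma}\sqrt n\right)^{1/(d-1)}>1,\qquad \delta_k=m^k\delta_0,$$

so that $e^{\delta_0}\le\dots\le e^{\delta_{d-1}}=\gamma^{-2}$. We choose $w_1,\dots,w_{d-1}$ in turn so that, for $k=0,\dots,d-1$,

$$\mathbf f_k\text{ is an }(e^{-\delta_k}q_k,\;q_k)\text{-separator for some }q_k\in[e^{-m}/2,\;1/2].\tag{2}$$

This holds for $k=0$ with $q_0=1/2$. Given (2) for some $k<d-1$, apply Lemma 3 to $\mathbf f_k$ with $p=e^{-\delta_k}q_k\le 1/2$, $r=e^{\delta_k}\ge1+\delta_k$ and $t=m$. The resulting $q$ lies in $[e^{-m}/2,\,e^{-m}]$, and

$$q^r\le q^{\delta_k}\,q\le e^{-m\delta_k}q=e^{-\delta_{k+1}}q.$$

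Thus (2) holds for $k+1$ with $q_{k+1}=q$.

For the top gate, apply Lemma 3 to $\mathbf f_{d-1}$ with $p=\gamma^2q_{d-1}$, $r=\gamma^{-2}$ and $t=\gamma$. Now

$$q^r\le e^{-1/\gamma}\le\gamma\qquad\text{and}\qquad q>(1-p)e^{-\gamma}\ge(1-\gamma)^2\ge1-2\gamma,$$

so $\mathbf f_d$ satisfies the hypothesis of Lemma 1.

All $d$ applications had $t\le m$ and $p\ge\gamma^2e^{-m}/2$, so every fan-in is at most $\lceil2me^m/\gamma^2\rceil$. Lemma 1 therefore gives a monotone formula that $\epsilon$-approximates $\mathsf{Maj}_n$, of depth $d$ and size at most

$$d\,\lceil2me^m/\gamma^2\rceil^{d-1}=2^{O(n^{1/(2d-2)})}.\tag{3}$$

The lower bound is the theorem of [7], and is also proved in the Appendix. □

The bound on the left of Eq. (3) is valid for all $n\ge1$, $d\ge2$ and $0<\epsilon<1/2$, even when $d$ and $\epsilon$ depend on $n$.

## 5 Appendix: Proof of the Lower Bound

Nothing in this section is new. It is the polynomial method of Razborov [8] and Smolensky [10], which is observed in [9,6] to give the lower bound of [7]. All polynomials are over $\mathbb F_2$.

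Let $C$ be a circuit of depth $d$ and size $s$ that $\epsilon$-approximates $\mathsf{Maj}_n$, and put $\eta=(1/2-\epsilon)/4$. Replace each OR gate, with inputs $y_1,\dots,y_w$, by

$$1-\prod_{j=1}^{\ell}\Bigl(1-\sum_{i\in S_j}y_i\Bigr),$$

where the $S_j$ are independent uniformly random subsets of $\{1,\dots,w\}$. This polynomial has degree at most $\ell$, and on each fixed $y$ it errs with probability at most $2^{-\ell}$. Treat AND gates in the same way through De Morgan's laws.

Use $\ell=\lceil\log_2(1/\eta)\rceil$ at the output gate and $\ell=\lceil\log_2(s/\eta)\rceil$ at the other gates. The composed polynomial has degree at most

$$D=\lceil\log_2(1/\eta)\rceil\,\lceil\log_2(s/\eta)\rceil^{d-1}.$$

By the union bound, it differs from $C$ on each input with probability at most $2\eta$. So some polynomial $P$ of degree at most $D$ equals $\mathsf{Maj}_n$ on a set $G$ of at least $(1-\epsilon-2\eta)2^n=(1/2+2\eta)2^n$ inputs.

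Take any $h:\{0,1\}^n\to\mathbb F_2$. Expand it as a multilinear polynomial in the $x_i$ and delete the monomials of degree above $n/2$. The result $h_0$ equals $h$ wherever $|x|<n/2$. Doing the same in the variables $1-x_i$ gives a polynomial $h_1$ that equals $h$ wherever $|x|\ge n/2$. Hence $h=(1-P)h_0+Ph_1$ on $G$.

It follows that the multilinear monomials of degree at most $n/2+D$ span all functions from $G$ to $\mathbb F_2$. Comparing dimensions,

$$\Bigl(\frac12+2\eta\Bigr)2^n\le\sum_{j\le n/2+D}\binom nj\le\Bigl(\frac12+\frac{D+1}{\sqrt n}\Bigr)2^n.$$

Thus $D\ge2\eta\sqrt n-1$, which gives $\log_2s=\Omega(n^{1/(2d-2)})$. □
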